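# Attractive and repulsive Casimir forces in the quantum spherical model with long-range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sign of the Casimir force is determined for the $d$-dimensional quantum spherical model in a periodic film of thickness $L$, with interactions decaying as $r^{-d-\sigma}$, $0<\sigma\le2$. For a lattice realization of the model, the force is attractive at every thickness, temperature, field and value of the quantum parameter if and only if $d\ge2$ or $\sigma\ge1$. For $d=1$ and $\sigma<1$ it is repulsive in the ordered phase at $T>0$, where it behaves as $(1-\sigma)T/2L$ for large $L$. Near the quantum critical point, for integer $d$ with $\frac12\sigma<d<\frac32\sigma$, the universal scaling function of the force is negative unless $d=1$, $\sigma<1$ and the scaled temperature exceeds an exactly determined threshold. Above that threshold it changes sign exactly once in zero field.

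## 1. Introduction and overview of the problem

A fluctuating medium confined to a film has a free energy that depends on the thickness $L$, and this dependence produces the Casimir force [1,2]. Let $f_L$ and $f_\infty$ be the free energy densities of the film and of the bulk. The excess free energy per unit area and the force are

$$f^{\rm ex}(L)=L(f_L-f_\infty),\qquad F(L)=f^{\rm ex}(L)-f^{\rm ex}(L+1).\tag{1}$$

Thus $F$ is the lattice form of $-\partial f^{\rm ex}/\partial L$, and $F<0$ means attraction. Under identical or periodic boundary conditions the force is generally expected to be attractive.

The quantum spherical model [3] allows this expectation to be tested when thermal and quantum fluctuations act together. Chamati, Danchev and Tonchev [4] derived the scaling form of its Casimir force for $\frac12\sigma<d<\frac32\sigma$. They evaluated the spatial amplitude for $d=\sigma=2$ and the temporal one for $d=\sigma$, and found both negative. In [5] they gave the full scaling function and listed the sign of the force among the questions for further analysis. These results are reviewed in [2].

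Proofs of attraction are available for the classical spherical model in its scaling regime. Danchev [6] treated short-range interactions in $d=3$. Chamati and Dantchev [7] treated $\sigma<d<2\sigma$ under the restriction $\sigma\ge1$. We know of no corresponding theorem for the quantum model with long-range interaction, or for $\sigma<1$.

Repulsion under periodic boundary conditions has been found in other settings. These include strongly anisotropic systems [8,9], a special limit of the imperfect Bose gas [10], and a chain with competing interactions [11].

In this paper the sign problem of [4,5] is solved for integer $d$. The attraction theorem holds at every thickness, needs no scaling limit, and covers all $\sigma$ when $d\ge2$. In the remaining case the general expectation fails, although all couplings are ferromagnetic. Section 2 introduces the model. Section 3 treats the lattice force (Theorem 1). Section 4 treats the scaling function and locates the onset of repulsion (Theorem 2). Consequences for the amplitudes are drawn in Section 5, and Section 6 contains concluding remarks.

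## 2. The model

The Hamiltonian is [3]

$$\mathcal H=\frac g2\sum_\ell\mathcal P_\ell^2-\frac12\sum_{\ell\ell'}J_{\ell\ell'}\mathcal S_\ell\mathcal S_{\ell'}+\frac\mu2\sum_\ell\mathcal S_\ell^2-H\sum_\ell\mathcal S_\ell .\tag{2}$$

Here $\mathcal P_\ell$ is conjugate to $\mathcal S_\ell$, and $\mu$ enforces $\langle\mathcal S_\ell^2\rangle=1$. We set the coupling constant to one and use the reduced variables of [4]: temperature $t$, field $h$, quantum parameter $\lambda=\sqrt g$ and spherical field $\phi$. The Fourier transform of the interaction, normalized by $U(0)=0$, is taken to be

$$U(\mathbf q)=s(\mathbf q)^{z},\qquad s(\mathbf q)=\sum_i4\sin^2\frac{q_i}2,\qquad z=\frac\sigma2 .\tag{3}$$

For $\sigma=2$ this is the nearest-neighbour model. For $\sigma<2$ it is the fractional lattice Laplacian. Its couplings are ferromagnetic and decay as $r^{-d-\sigma}$, and $U\simeq|\mathbf q|^\sigma$ at small $\mathbf q$, as in [4,5].

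Write $\mathbf q=(q_1,\mathbf k)$ with $q_1=2\pi n/L$. Let $\int_k$ denote $(2\pi)^{1-d}\int d^{d-1}k$ over the Brillouin zone; it is absent for $d=1$. Then [4]

$$f_L=\sup_{\phi>0}\Big\{-\frac\phi2-\frac{h^2}{2\phi}+\frac tL\sum_{q_1}\int_k\ln\Big[2\sinh\frac{\lambda\sqrt{\phi+U}}{2t}\Big]\Big\}.\tag{4}$$

By the product formula for $\sinh$, the quantity $t\ln[2\sinh(\cdots)]$ equals $\frac12{\rm Tr}_\omega\ln(A+U)$ up to subtractions independent of $\phi$ and $\mathbf q$. Here and below

$$A=\phi+\omega^2,\qquad{\rm Tr}_\omega=t\sum_{\omega\in(2\pi t/\lambda)\mathbb Z}.\tag{5}$$

Two limits are included. At $t=0$, ${\rm Tr}_\omega=\lambda\int d\omega/2\pi$. In the classical model, $\lambda=0$, only the term $\omega=0$ is kept. We exclude $t=\lambda=0$.

The expression in braces in (4) is concave in $\phi$. Let $G(\phi)$ be its bulk limit and put $W(\phi)=f_\infty-G(\phi)$. Then $W$ is convex, nonnegative, and zero at the bulk solution $\phi_\infty\ge0$. Moreover

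$$f^{\rm ex}(L)=\sup_\phi\{E(L,\phi)-LW(\phi)\},\tag{6}$$

$$E(L,\phi)=\frac12{\rm Tr}_\omega\int_k\Big[\sum_{q_1}-L\int_{-\pi}^{\pi}\frac{dq_1}{2\pi}\Big]\ln(A+U).\tag{7}$$

We extend these functions to $\phi=0$ by continuity, allowing infinite values. The supremum in (6) is then attained at some $\phi_L\ge0$.

## 3. Sign of the Casimir force at arbitrary thickness

**Theorem 1.** *Let $d\ge1$ be an integer and $0<\sigma\le2$.*

*(a) If $d\ge2$ or $\sigma\ge1$, then $F(L)<0$ for all integers $L\ge1$ and all $t,\lambda,h$.*

*(b) Let $d=1$, $\sigma<1$, $h=0$ and $t>0$. Suppose that the bulk is ordered, that is,*
$$m_0^2:=1-{\rm Tr}_\omega\int_{-\pi}^{\pi}\frac{dq}{2\pi}\frac1{\omega^2+U}>0 .$$
*Then*
$$\lim_{L\to\infty}LF(L)=\frac{1-\sigma}2\,t>0.\tag{8}$$

Since $1/U$ is integrable for $\sigma<1$, the condition in (b) holds when $t$ and $\lambda$ are small. The condition in (a) is therefore necessary as well as sufficient.

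### 3.1 Reduction to short-range modes

Put $\theta=\pi z$. For $\sigma<2$ let $Y$ be a positive random variable with tail $\Psi$ and density $\psi$ given by

$$\Psi(x)=\frac{\arg(x+e^{i\theta})}{\theta},\qquad\psi(x)=\frac{\sin\theta}{\theta\,(1+2x\cos\theta+x^2)}.\tag{9}$$

For $\sigma=2$ put $Y=1$. From now on $\langle\cdot\rangle$ is the average over $Y$. The variables $Y$ and $1/Y$ have the same law.

The variable $Y^{1/z}$ has Lamperti's distribution, for which $\ln(1+u^z)=z\langle\ln(1+uY^{1/z})\rangle$ for $u\ge0$ [12,13]. An equivalent identity, written with Mittag-Leffler functions, was used in [7]. Rescaling $u$ and using $\langle\ln Y\rangle=0$ gives

$$\ln(A+s^z)=z\big\langle\ln\big(s+(AY)^{2/\sigma}\big)\big\rangle .\tag{10}$$

Now apply $\prod_{q_1}(2\cosh\kappa-2\cos q_1)=e^{L\kappa}(1-e^{-L\kappa})^2$. Equation (7) becomes

$$E=z\,{\rm Tr}_\omega\,\varepsilon(L,A),\qquad\varepsilon(L,A)=\int_k\big\langle\ln(1-e^{-L\kappa})\big\rangle,\qquad4\sinh^2\frac\kappa2=s(\mathbf k)+(AY)^{2/\sigma}.\tag{11}$$

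This defines $E$ for all real $L\ge1$. It is negative and increases with both $L$ and $\phi$. With $b(x)=x/(e^x-1)$, differentiation gives

$$L\partial_L\varepsilon=\int_k\langle b(L\kappa)\rangle,\qquad A\partial_A\varepsilon=\frac1\sigma\int_k\langle\chi\,b(L\kappa)\rangle,\qquad\chi=\frac{(AY)^{2/\sigma}}{\kappa\sinh\kappa}\le\frac2\kappa\tanh\frac\kappa2<1 .\tag{12}$$

The first inequality is an equality for $d=1$. Since $e^{-\kappa}\le(AY)^{-2/\sigma}$ and $\psi$ is bounded, $\varepsilon$ and the quantities in (12) are $O(A^{-1}\ln A)$ at large $A$. All frequency sums therefore converge.

**Lemma 1.** *Let $D(\phi)=E(L+1,\phi)-E(L,\phi)$. Then*

$$W(\phi_{L+1})-D(\phi_{L+1})\le F(L)\le W(\phi_L)-D(\phi_L),\tag{13}$$

$$F(L)\le E(L,\phi_L)-E\Big(L+1,\frac{L\phi_L}{L+1}\Big).\tag{14}$$

*Proof.* For (13), use $\phi_{L+1}$ as a trial value in (6) at thickness $L$, and $\phi_L$ at thickness $L+1$.

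For (14), use $\phi'=(L\phi_L+\phi_\infty)/(L+1)$ at thickness $L+1$. Convexity and $W(\phi_\infty)=0$ give $(L+1)W(\phi')\le LW(\phi_L)$. Hence $F(L)\le E(L,\phi_L)-E(L+1,\phi')$. Finally, $\phi'\ge L\phi_L/(L+1)$ and $E$ increases with $\phi$. ∎

The bound (14) no longer involves $W$, which contains all the explicit dependence on the field. If $\phi_L=0$ its right side is negative, so in proving (a) we may assume $\phi_L>0$.

### 3.2 The case $\sigma\ge1$

Integration along the curve $\phi=L\phi_L/\ell$ turns (14) into

$$F(L)\le\int_L^{L+1}\frac{d\ell}\ell\,\big[\phi\,\partial_\phi E-\ell\,\partial_\ell E\big]_{\phi=L\phi_L/\ell}.\tag{15}$$

By (12) and $\phi\le A$ we have $\sigma\phi\,\partial_\phi E<\ell\,\partial_\ell E$. For $\sigma\ge1$ the integrand is negative, so $F(L)<0$.

### 3.3 The case $\sigma<1$, $d\ge2$

Here $\theta<\pi/2$, so $\psi$ is decreasing. For any function $w\ge0$,

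$$A\langle w(AY)\rangle=\int_0^\infty w(v)\,\psi(v/A)\,dv\quad\text{is nondecreasing in }A.\tag{16}$$

In particular $A|\varepsilon(L,A)|$ is nondecreasing. With $r=L/(L+1)$ it follows that
$$|\varepsilon(L+1,r\phi+\omega^2)|\le|\varepsilon(L+1,rA)|\le r^{-1}|\varepsilon(L+1,A)| .$$
By (14) it remains to prove

$$(L+1)\,|\varepsilon(L+1,A)|<L\,|\varepsilon(L,A)|.\tag{17}$$

Expand $-\ln(1-e^{-L\kappa})=\sum_{n\ge1}e^{-nL\kappa}/n$. Fix $Y$ and all components of $\mathbf k$ except one, called $k$. Then $2\cosh\kappa=c-2\cos k$ with $c\ge4$. Inequality (17) follows term by term from the next lemma.

**Lemma 2.** *Let $H_c(x)=\pi^{-1}\int_0^\pi e^{-x\kappa}dk$ with $c\ge4$. Then $xH_c(x)$ is strictly decreasing on the positive integers.*

*Proof.* Expanded in powers of $1/c$, $H_c(x)$ counts the walks on $\mathbb Z^2$ that start at $(0,x)$ and first meet the horizontal axis at the origin. By the ballot theorem,

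$$H_c(x)=\sum_{N=x,\,x+2,\dots}\frac xN\binom N{(N+x)/2}^2c^{-N}.$$

The term $N+1$ of $H_c(x+1)$, divided by the term $N$ of $H_c(x)$, equals
$$\frac4c\,\frac{x+1}x\,\frac{N(N+1)}{(N+x+2)^2}.$$
This ratio increases with $N$ and decreases with $c$. Raising $c$ also shifts the weights $c^{-N}$ towards smaller $N$. Hence $H_c(x+1)/H_c(x)$ decreases with $c$, and it suffices to take $c=4$.

For $c=4$ we have $\sinh(\kappa/2)=\sin(k/2)$. The substitution $u=\cos(k/2)$ gives $H_4(1)=1-2/\pi$ and $H_4(2)=4-12/\pi$. The inequality $2H_4(2)<H_4(1)$ is thus equivalent to $\pi<22/7$.

For real $x\ge2$ we integrate over $\kappa\in[0,\kappa_*]$, where $\kappa_*=2\,{\rm arsinh}\,1=1.762\ldots$. The Jacobian
$$\rho(\kappa)=\frac{dk}{d\kappa}=\frac{\cosh(\kappa/2)}{\sqrt{1-\sinh^2(\kappa/2)}}$$
is increasing. Put $\rho_0=\rho(1/x)\le\rho(1/2)<1.1$. Then

$$\pi\frac{d}{dx}\big[xH_4(x)\big]=\rho_0\kappa_*e^{-x\kappa_*}-\int_0^{\kappa_*}(x\kappa-1)e^{-x\kappa}(\rho-\rho_0)\,d\kappa .$$

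The integrand is nonnegative. On $[1,\kappa_*]$ we have $(x\kappa-1)e^{-x\kappa}\ge2.5\,e^{-x\kappa_*}$, and
$$\int_1^{\kappa_*}(\rho-\rho_0)\,d\kappa\ge\pi-2\arcsin(\sinh\tfrac12)-1.1\cdot0.77>1 .$$
Since $\rho_0\kappa_*<2$, the derivative is negative. ∎

This completes the proof of Theorem 1(a).

### 3.4 The case $\sigma<1$, $d=1$

Under the assumptions of (b), $\phi_\infty=0$ and $W'(0)=m_0^2/2$. By (12) and dominated convergence, the nonzero frequencies contribute $o(1)$ to $L\partial_LE$ and to $\phi\,\partial_\phi E$ as $L\to\infty$, uniformly in $\phi$. Therefore

$$L\partial_LE=\frac{\sigma t}2\langle b(L\kappa)\rangle+o(1),\qquad\phi\,\partial_\phi E=\frac t2\Big\langle b(L\kappa)\frac2\kappa\tanh\frac\kappa2\Big\rangle+o(1),\tag{18}$$

where $\kappa\le(\phi Y)^{1/\sigma}$.

Since $E(L,0)=-\infty$, we have $\phi_L>0$ and $LW'(\phi_L)=\partial_\phi E$. Convexity of $W$ and (18) then give $Lm_0^2\phi_L\le t+o(1)$, so $\phi_L=O(1/L)$.

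Because $\sigma<1$, this implies $L\kappa\to0$ for every $Y$, at both $\phi=\phi_L$ and $\phi=\phi_{L+1}$. Both averages in (18) tend to one. At these two values of $\phi$ we obtain
$$LD\to\frac{\sigma t}2,\qquad LW\sim L\phi\,W'\to\frac t2 .$$
The two bounds in (13) now give (8). ∎

## 4. Scaling form of the Casimir force near the quantum critical point

Let $\frac12\sigma<d<\frac32\sigma$. For integer $d$ this means $d=1$ with $\frac23<\sigma<2$, or $d=2$ with $\frac43<\sigma\le2$. The critical value of the quantum parameter is given by $\lambda_c^{-1}=\frac12(2\pi)^{-d}\int U^{-1/2}d^dq$. We let $L\to\infty$ at fixed

$$x_1=L^{d-z}(\lambda^{-1}-\lambda_c^{-1}),\qquad x_2=h\lambda^{-1/2}L^{(d+3z)/2},\qquad a=tL^z/\lambda .\tag{19}$$

### 4.1 The scaling functions

From here on all variables are scaled. Thus $y=\phi L^\sigma$, $A=y+\omega^2$, the integral $\int_k$ extends over $\mathbb R^{d-1}$, and $\kappa=[k^2+(AY)^{2/\sigma}]^{1/2}$. The trace is ${\rm Tr}_\omega=a\sum_{\omega\in2\pi a\mathbb Z}$, or $\int d\omega/2\pi$ if $a=0$. Define

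$$e(y)=z\,{\rm Tr}_\omega\int_k\langle\ln(1-e^{-\kappa})\rangle,\qquad\Lambda(y)=z\,{\rm Tr}_\omega\int_k\langle b(\kappa)\rangle .\tag{20}$$

With $\Omega=(y+|\mathbf q|^\sigma)^{1/2}$, define also

$$V(y)=\int\frac{d^dq}{(2\pi)^d}\Big\{\frac12\Big[\Omega-|\mathbf q|^z-\frac y{2|\mathbf q|^z}\Big]+a\ln(1-e^{-\Omega/a})\Big\},$$

$$\mathcal W(y)=\frac{x_1y}2+\frac{x_2^2}{2y}-V(y)+{\rm const}.\tag{21}$$

The constant is chosen so that the minimum of the strictly convex function $\mathcal W$, attained at $y_\infty\ge0$, is zero. Let $y_0\ge0$ maximize $e-\mathcal W$. We claim that

$$\frac{L^{d+z-1}}\lambda f^{\rm ex}\to X=e(y_0)-\mathcal W(y_0),\qquad\frac{L^{d+z}}\lambda F\to X_{\rm Cas}=\mathcal W(y_0)-\Lambda(y_0).\tag{22}$$

These are the scaling functions of [4,5] in a different representation. To prove (22) we pass to the limit in each ingredient of (6) and (13).

*The bulk term.* Subtract the constant $\frac\lambda2(2\pi)^{-d}\int U^{1/2}d^dq$ from $G$ and multiply by $L^{d+z}/\lambda$. The terms in $x_1$ and $x_2$ appear exactly. The remainder tends to $V$ by dominated convergence, because $s(\mathbf q)\ge4|\mathbf q|^2/\pi^2$ and $z<d<3z$. The convergence is uniform on bounded subsets of $[0,\infty)$, since the functions are concave and the limit is continuous. Also $V(y)/y\to-\infty$ at large $y$, so the suprema converge. Hence the scaled $W$ tends to $\mathcal W$.

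*The finite-size terms.* The lattice quantity $L\kappa$ equals $2L\,{\rm arsinh}(\xi/2L)$, where $\xi^2=L^2s(\mathbf k/L)+(AY)^{2/\sigma}$. For $L\ge2$ it is at least $4\,{\rm arsinh}(\xi/4)$. This supplies integrable majorants, so the scaled $E$ and $D$ tend to $e$ and $\Lambda$. The same holds along any convergent sequence of values of $y$.

*The maximizers.* The limit of the concave functional in (6) has second derivative

$$(e-\mathcal W)''=-\frac{x_2^2}{y^3}-\frac12{\rm Tr}_\omega\int_k\sum_{q_1\in2\pi\mathbb Z}(A+|\mathbf q|^\sigma)^{-2}<0 .\tag{23}$$

So $y_0$ is unique, and both $L^\sigma\phi_L$ and $L^\sigma\phi_{L+1}$ tend to it. Equations (6) and (13) give (22).

If $y_0=0$, then $y_\infty=0$ and $X_{\rm Cas}=-\Lambda(0)<0$. If $y_0>0$, then $\mathcal W'(y_0)=e'(y_0)>0$. Strict convexity gives $\mathcal W(y_0)<y_0\mathcal W'(y_0)$, and hence

$$X_{\rm Cas}<y_0e'(y_0)-\Lambda(y_0).\tag{24}$$

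### 4.2 The sign of the scaling function

For $d=1$ and $\sigma<1$ define

$$B(A)=\big\langle b\big((AY)^{1/\sigma}\big)\big\rangle,\qquad X_\infty(a)=\frac a2\Big[1-\sigma-2\sigma\sum_{m=1}^\infty B(4\pi^2m^2a^2)\Big].\tag{25}$$

The sum decreases strictly from $\infty$ to $0$ as $a$ grows. The bracket therefore has a unique zero, which we call $a_c(\sigma)$. In zero field the bulk is ordered for $x_1>x_c(a):=2V'(0)\ge0$.

**Theorem 2.** *Let $d$ be an integer with $\frac12\sigma<d<\frac32\sigma$. If $\sigma\ge1$, then $X_{\rm Cas}<0$ everywhere. In the remaining case, $d=1$ and $\frac23<\sigma<1$, the following hold.*

*(i) If $0\le a\le a_c$, then $X_{\rm Cas}<0$ for all $x_1,x_2$.*

*(ii) If $x_1\le x_c(a)$, then $X_{\rm Cas}<0$ for all $x_2$.*

*(iii) If $a>a_c$, then*
$$\sup_{x_1,x_2}X_{\rm Cas}=\lim_{x_1\to\infty}X_{\rm Cas}(x_1,0,a)=X_\infty(a)>0 .$$
*Moreover, $X_{\rm Cas}(x_1,0,a)$ has exactly one zero $x_*(a)$, and $x_*(a)>x_c(a)$. The force is attractive for $x_1<x_*$ and repulsive for $x_1>x_*$.*

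As in (12), $\sigma ye'\le\Lambda$, so the case $\sigma\ge1$ follows from (24). For $d=1$ we have

$$ye'=\frac12{\rm Tr}_\omega\frac yAB(A),\qquad\Lambda=\frac\sigma2{\rm Tr}_\omega B(A).\tag{26}$$

The right side of (24) is then a Matsubara sum with terms of both signs. It is controlled by the following inequality.

**Lemma 3.** *Let $\frac23\le\sigma<1$. Let $w$ decrease continuously from $w(0)=1$ to $0$, and put $B(A)=\langle w(AY)\rangle$. Assume that $\sum_mB(m^2)<\infty$. For $\omega_1>0$ and $A_m=y+m^2\omega_1^2$ put*
$$P(y)=\sum_{m\in\mathbb Z}B(A_m)\Big(\frac y{A_m}-\sigma\Big).$$
*Then $P(y)\le\max\{0,P(0^+)\}$ for all $y>0$.*

*Proof.* By (16), $AB(A)$ is nondecreasing. We need two more properties of $B$.

Write $w(v)={\rm Prob}(Z>v)$ for a positive random variable $Z$. Since $Y$ and $1/Y$ have the same law, $B(A)$ is the average of $\Psi(A/Z)$ over $Z$. The function $\Psi$ is convex, so $B$ is convex.

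The law of sines in the triangle with vertices $0$, $x$, $x+e^{i\theta}$ gives
$$-x\Psi'(x)=\frac{\sin\theta\Psi}{\theta}\,\frac{\sin\theta(1-\Psi)}{\sin\theta}\le\Psi\cos\frac{\pi\Psi}2\le\Psi-\Psi^3 .$$
Here we used that $\sin(c\theta)/\sin\theta$ increases with $\theta$ for $0<c<1$, and that $\theta\le\pi/2$. Jensen's inequality yields $-AB'\le B-B^3$. Equivalently,

$$\frac{AB(A)}{\sqrt{1-B(A)^2}}\quad\text{is nondecreasing.}\tag{27}$$

Now rescale $A$ so that $\omega_1=1$, and put $y=x^2$.

*The range $x\ge\frac12$.* The factor $y/A-\sigma$ changes sign from plus to minus at $A=y/\sigma$. Let $\beta$ be the value of $AB(A)$ there. Monotonicity of $AB(A)$ gives

$$P(y)\le\beta\sum_m\Big(\frac{x^2}{A_m^2}-\frac\sigma{A_m}\Big)=\beta\,\frac{\pi\coth\pi x}{2x}\Big[\frac{2\pi x}{\sinh2\pi x}-(2\sigma-1)\Big].\tag{28}$$

This is negative, because $\pi/\sinh\pi<\frac13\le2\sigma-1$.

*The range $x<\frac12$.* For $m\ge1$ put $r=x^2/m^2$. Then $B(A_m)\ge B(m^2)/(1+r)$, and so
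$$B(A_m)\Big(\sigma-\frac{x^2}{A_m}\Big)\ge B(m^2)\big[\sigma-(1+\sigma)r\big]\ge\sigma B(m^2)\Big(1-\frac52r\Big).$$
Apply Chebyshev's sum inequality with weights $m^{-2}$ to the increasing sequence $m^2B(m^2)$ and the decreasing sequence $m^{-2}$. It gives
$$\sum_{m\ge1}m^{-2}B(m^2)\le\frac{\pi^2}{15}\sum_{m\ge1}B(m^2).$$
With $Q=2\sigma\sum_{m\ge1}B(m^2)$ we obtain

$$P(y)\le(1-\sigma)B(x^2)-Q\Big(1-\frac{\pi^2x^2}6\Big).\tag{29}$$

Put $p=B(1)$, $p_0=3/(2\pi^2)$ and $K=\max\{1,p/p_0\}$. By (27),
$$B(\tfrac14)\le\frac{4p}{\sqrt{1+15p^2}}\le\frac{4p_0K}{\sqrt{1+15p_0^2}}<0.53\,K<\Big(1-\frac{\pi^2}{24}\Big)K .$$
Since $B$ is convex and $B(0)=1\le K$, it follows that $B(x^2)\le K(1-\pi^2x^2/6)$ for $x\le\frac12$. Hence
$$P(y)\le\Big(1-\frac{\pi^2x^2}6\Big)\big[(1-\sigma)K-Q\big].$$

If $K=1$, the bracket equals $P(0^+)$. If $K=p/p_0$, the bracket is nonpositive, because
$$Q\ge\frac{\sigma\pi^2p}3=\frac{\sigma K}2\ge(1-\sigma)K .$$
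This proves the lemma. ∎

*Proof of Theorem 2(i).* For $a>0$, equations (24), (26) and Lemma 3 give

$$X_{\rm Cas}<\max\{0,X_\infty(a)\}.\tag{30}$$

For $a=0$, the argument leading to (28) applies with the sum replaced by an integral. That integral is
$$\int\Big(\frac y{A^2}-\frac\sigma A\Big)d\omega=\frac{\pi}{\sqrt y}\Big(\frac12-\sigma\Big)<0 .$$

*Proof of (ii).* Put $\gamma=1/\sigma-1\in(0,\frac12)$. Then
$$V''=-\frac12{\rm Tr}_\omega\int\frac{dq}{2\pi}(A+|q|^\sigma)^{-2}$$
is a negative multiple of ${\rm Tr}_\omega A^{\gamma-1}$. So, with a constant $C>0$,

$$\mathcal W'(y)=\frac{x_1-x_c}2-\frac{x_2^2}{2y^2}+C\,{\rm Tr}_\omega\big[(y+\omega^2)^\gamma-|\omega|^{2\gamma}\big].$$

For $x_1\le x_c$, each term divided by $y^\gamma$ is nondecreasing in $y$. Hence $\mathcal W'(y)\le(y/y_0)^\gamma\,\mathcal W'(y_0)$ for $y\le y_0$. Integrating from $y_\infty$ to $y_0$ gives
$$\mathcal W(y_0)\le\sigma y_0\,e'(y_0)<\Lambda(y_0),$$
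where the last step uses (26). By (22), $X_{\rm Cas}<0$.

*Proof of (iii).* Let $x_2=0$ and $x_1\ge x_c$, so that $y_\infty=0$. Put $\Phi=V+e$. The equation for $y_0$ is $x_1=2\Phi'(y_0)$. By (23), $y_0$ decreases strictly with $x_1$, and it tends to $0$ as $x_1\to\infty$. Furthermore $X_{\rm Cas}=R(y_0)$, where

$$R(y)=y\Phi'(y)-V(y)+V(0)-\Lambda(y).$$

By (26), $R(0^+)=X_\infty(a)$. Together with (30), this identifies the supremum.

We next show that $R$ is strictly concave. Let a subscript $\omega$ denote the contribution of one frequency. Then
$$\Lambda_\omega=\sigma Ae_\omega',\qquad\Phi_\omega''=-\frac a2\sum_{q\in2\pi\mathbb Z}(A+|q|^\sigma)^{-2}.$$
Since $V_\omega''\propto A^{1/\sigma-2}$, we also have $\sigma(2V_\omega''+AV_\omega''')=V_\omega''$. Substituting $e_\omega=\Phi_\omega-V_\omega$, we find that the terms in $V$ cancel:

$$R''=\sum_\omega\big[2(1-\sigma)\Phi_\omega''+(y-\sigma A)\Phi_\omega'''\big]=-a\sum_{\omega,q}\frac{(1-\sigma)|q|^\sigma+\omega^2}{(A+|q|^\sigma)^3}<0 .$$

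For $a>a_c$ the function $R$ is positive at $0^+$. By (ii) it is negative at the value of $y_0$ corresponding to $x_1=x_c$. By concavity it has exactly one zero in between, and (ii) excludes zeros with $x_1\le x_c$. ∎

Lemma 3 also applies on the lattice, with $w(v)=b\big(2\ell\,{\rm arsinh}(v^{1/\sigma}/2)\big)$. Combined with (12) and (15), it gives for $d=1$, $\frac23\le\sigma<1$ and $t>0$

$$F(L)<\frac{(1-\sigma)t}{2L}\qquad\text{for all }L,\lambda,h .\tag{31}$$

At $\lambda=0$ this follows from (12) and (15) alone. The limit (8) is thus the largest possible repulsion.

## 5. Casimir amplitudes

### 5.1 Amplitudes at the quantum critical point

The function $\Lambda$ is decreasing, $\mathcal W\ge0$ and $x_c\ge0$. Theorem 2 therefore gives
$$-\Lambda(0)\le X_{\rm Cas}(0,0,a)<0$$
at every scaled temperature $a$. The force amplitude at $\lambda=\lambda_c$, $h=0$ is always attractive, even when $\sigma<1$.

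At $a=0$, the trial value $y=0$ shows that the amplitude $\Delta(d,\sigma)=X(0,0,0)$ satisfies $e(0)\le\Delta<0$. Here $e(0)$ is the Gaussian amplitude, whose value is [5]

$$e(0)=-\frac{2^{\sigma/2}\,\Gamma(\frac d2+\frac\sigma4)\,\zeta(d+\frac\sigma2)}{\pi^{d/2}\,|\Gamma(-\frac\sigma4)|}.\tag{32}$$

For $d=2$ and $\sigma\downarrow\frac43$ its modulus tends to
$$\frac{2^{2/3}\,\Gamma(\frac43)\,\zeta(\frac83)}{3\pi\,\Gamma(\frac23)}<0.144 .$$
On the other hand, $\Delta(2,2)=-2\zeta(3)/5\pi<-0.153$ [4]. Hence $\Delta(2,\sigma)>\Delta(2,2)$ for $\sigma$ close to $\frac43$. It was asked in [5] whether the amplitude increases with $\sigma$ at fixed $d$. For $d=2$ the answer is no.

### 5.2 Amplitude of the ordered chain ($d=1$, $\frac23<\sigma<1$)

By (16), $AB(A)$ increases to the limit
$$C_\sigma=\frac2\pi\sin\frac{\pi\sigma}2\,\Gamma(1+\sigma)\,\zeta(1+\sigma),$$
uniformly in $\sigma$. Inserting this in (25) gives

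$$X_\infty(a)=\frac{(1-\sigma)a}2-\frac{\sigma C_\sigma}{24a}+o(a^{-1}),\qquad a\to\infty .\tag{33}$$

The first term is the thermal repulsion (8). The second is an attraction of quantum origin. The threshold at which repulsion sets in satisfies

$$a_c^2<\frac{\sigma C_\sigma}{12(1-\sigma)},\qquad a_c^2\sim\frac{\pi}{36(1-\sigma)}\quad\text{as }\sigma\uparrow1 .\tag{34}$$

In the scaling regime, repulsion therefore occurs only for $L>(a_c\lambda/t)^{2/\sigma}$. The repulsive region recedes to infinite $a$ as $\sigma\uparrow1$.

## 6. Concluding remarks

In the present article the sign of the Casimir force in the model of [4] has been determined in two forms. Theorem 1 gives a necessary and sufficient condition on $(d,\sigma)$ for attraction at all parameters and all thicknesses. It includes the classical model, and for integer $d\ge2$ it removes the restriction $\sigma\ge1$ of [7]. Theorem 2 gives the exact temperature threshold for repulsion near the quantum critical point.

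The repulsion has a simple origin. In the ordered chain the constraint forces $\phi_L\propto1/L$, so the uniform mode contributes $-\frac t2\ln L$ to the free energy. The other static modes contribute $\frac t2\ln\prod_{q\ne0}U(q)=\frac{\sigma t}2\ln L$. The first contribution dominates exactly when $\sigma<1$.

For the classical chain with $\frac12<\sigma<1$, the positive sign can also be inferred by setting $d=1$ in the scaling relations of [7], although we have not seen this pointed out. The low-temperature amplitude given there tends to $-\sigma/2$ as $d\downarrow1$. It accounts for the nonuniform modes only.

Some questions remain open. Theorem 1 uses the specific dispersion (3), whereas the functions in Theorem 2 involve only its small-$\mathbf q$ form. For $d=1$ and $\sigma<\frac23$ we have established repulsion but not the full sign diagram. Non-integer $d$ and $O(n)$ models with finite $n$ have not been treated.
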